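\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
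\numberwithin{equation}{section}

\title[Nonexistence and topology for the regional fractional Laplacian]{Nonexistence and topology in the critical problem for the regional fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the critical Dirichlet problem for the regional fractional Laplacian when the fractional parameter is close to $1$. We prove that a bounded Lipschitz domain of the plane then carries a positive solution if and only if it is not simply connected. In dimension three, bounded convex domains carry no positive solution, while noncontractible Lipschitz domains do. The nonexistence results hold at all energy levels and, in this range of the parameter, answer a question of Fall and Temgoua.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\geq2$, $s\in(1/2,1)$, and let $\Omega\subset\R^N$ be a Lipschitz domain, that is, a connected open set lying locally above a Lipschitz graph. We are concerned with the solvability of
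\begin{equation}\label{problem}
\Ds_\Omega u=u^{2^*_s-1},\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $2^*_s=\frac{2N}{N-2s}$ and
\[
\Ds_\Omega u(x)=c_{N,s}\,P.V.\int_\Omega\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\qquad c_{N,s}=\frac{s4^s\Gamma(\frac N2+s)}{\pi^{N/2}\Gamma(1-s)},
\]
is the \emph{regional fractional Laplacian}. Solutions are understood in the weak sense, in the completion $X(\Omega)$ of $C_c^\infty(\Omega)$ with respect to the quadratic form
\[
Q(u)=\frac{c_{N,s}}2\int_\Omega\int_\Omega\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dxdy .
\]
For bounded $\Omega$ this space is $H^s_0(\Omega)$.

For the Laplacian, the solvability of the critical problem depends on the shape of the domain. Pohozaev's identity excludes solutions in star-shaped domains, whereas Bahri and Coron \cite{BC} found a solution whenever the domain has nontrivial $\mathbb Z_2$-homology. Their theorem has no converse, since some contractible domains also carry solutions \cite{Pa}. For the problem
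\begin{equation}\label{restricted}
\Ds u=u^{2^*_s-1},\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega,
\end{equation}
nonexistence in star-shaped domains is proved in \cite{FW,RS}. Solutions are found in \cite{SSS} for domains with a small hole, and in \cite{MSS} for certain contractible domains.

Problem \eqref{problem} behaves differently. Frank, Jin and Xiong \cite{FJX} proved that for $N\geq4s$ the quotient $Q(u)/\|u\|^2_{L^{2^*_s}}$ has a minimizer in the half-space, and in bounded $C^1$ domains whose boundary contains an open piece of a supporting hyperplane. Nearly flat pieces are treated in \cite{FJW}. Fall and Temgoua \cite{FT} obtained a minimizer in any bounded $C^1$ domain when $s$ is close to $1/2$. Thus convexity alone is no obstruction, and they asked for which domains and exponents \eqref{problem} has no solution. A Pohozaev-type identity for $\Ds_\Omega$ has since been derived in \cite{Dj}, but we know of no published nonexistence theorem for \eqref{problem}.

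Our first result settles this question in the plane for $s$ close to $1$. The answer is purely topological.

\begin{thm}\label{thm-plane}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. There is $s_0\in(1/2,1)$ such that, for every $s\in(s_0,1)$, problem \eqref{problem} has a solution if and only if $\Omega$ is not simply connected.
\end{thm}

In this setting, then, both the Bahri--Coron theorem and its converse hold. The same proof gives Theorem \ref{thm-plane} for problem \eqref{restricted}, see Remark \ref{rem-restricted}. For $s$ near $1$, this extends the planar case of \cite{FW,RS} from star-shaped to simply connected domains. The analogous question for the $p$-Laplacian was raised in \cite{MP}.

The second result is a Pohozaev obstruction which is also valid in dimension three.

\begin{thm}\label{thm-star}
Let $N\in\{2,3\}$ and $L\geq1$. There is $s_0=s_0(L)\in(1/2,1)$ such that, for every $s\in(s_0,1)$, problem \eqref{problem} has no solution if
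\begin{itemize}
\item[(i)] $\Omega\subset B_{Lr}(x_0)$ is star-shaped with respect to every point of a ball $B_r(x_0)$, or
\item[(ii)] $\Omega$ is the epigraph of an $L$-Lipschitz function.
\end{itemize}
In both cases, there is no bounded solution when $2^*_s-1$ is replaced by a larger exponent.
\end{thm}

Every bounded convex domain satisfies (i) for some $L$. Neither restriction on the parameters can be removed. Indeed, by \cite{FT} a smooth bounded convex domain carries a solution for $s$ near $1/2$. By \cite{FJX}, if $N\geq4$ some convex domains carry a solution for all $s\in(1/2,1)$.

The third result is the existence statement.

\begin{thm}\label{thm-exist}
Let $N\in\{2,3\}$ and let $\Omega\subset\R^N$ be a bounded Lipschitz domain which is not contractible. There is $s_0\in(1/2,1)$ such that \eqref{problem} has a solution for every $s\in(s_0,1)$.
\end{thm}

In all three theorems $s_0$ comes from a compactness argument and is not explicit. We do not decide what happens for intermediate values of $s$, or in general contractible domains of $\R^3$.

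Let us describe the proofs. One has $\Ds_\Omega=\Ds-\kappa$, where $\kappa$ is comparable to $(1-s)\dist(\cdot,\partial\Omega)^{-2s}$. This potential enters the Pohozaev identity with the wrong sign, and it is singular at every boundary scale. Druet and Laurain \cite{DL} proved by blow-up analysis that the Pohozaev obstruction for the Laplacian in $\R^3$ survives small regular perturbations of the potential. Here we do not analyze sequences of solutions, for which no energy bound is available. When $N=2$, the exponent $2^*_s$ even tends to infinity as $s\to1$.

Instead we prove a \emph{linear} inequality, Proposition \ref{key}. It says that the derivative of the Green kernel of $\Ds_\Omega$, along a conformal vector field pointing out of $\Omega$, is negative everywhere. By bilinearity it is enough to test this on two masses, and two masses can be followed through the limit $s\to1$. The inequality then excludes all positive solutions at once, and it requires no boundary regularity theory for $\Ds_\Omega$. The use of conformal fields, and of holomorphic ones in the plane, is classical for local problems, see \cite{Re}.

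Theorem \ref{thm-star}(ii) also prevents the formation of boundary bubbles in Palais--Smale sequences. This allows us to prove Theorem \ref{thm-exist} with the energy estimates and the topological scheme of \cite{BC}, which we present in full.

Section \ref{sec-prelim} collects estimates that are uniform as $s\to1$. Section \ref{sec-non} contains the nonexistence results and Section \ref{sec-ex} the existence result. Three geometric and topological lemmas are proved in the Appendix.

\section{Preliminary}\label{sec-prelim}

From now on $N\in\{2,3\}$ and $s\in[4/5,1)$. We write $A=\Ds$, $K(z)=c_{N,s}|z|^{-N-2s}$ and $d(x)=\dist(x,\R^N\setminus\Omega)$. Functions on $\Omega$ are extended by zero. The constant $c_{N,s}$ is comparable to $1-s$, so $\int_{B_R}|z|^2K(z)\,dz\leq C_R$. For $\phi\in C_c^\infty(\R^N)$, we have $A\phi\to-\Delta\phi$ uniformly as $s\to1$.

Let $\cE(u)=\int|\xi|^{2s}|\widehat u|^2\,d\xi$ be the squared norm of $\dot H^s(\R^N)$. By Plancherel's theorem,
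\begin{equation}\label{transl}
\|u(\cdot+h)-u\|_{L^2(\R^N)}^2\leq2|h|^{2s}\cE(u).
\end{equation}
With $\kappa(x)=\int_{\R^N\setminus\Omega}K(x-y)\,dy$, we have $\Ds_\Omega=A-\kappa$ in $\Omega$ and
\begin{equation}\label{kappa}
Q(u)=\cE(u)-\int_\Omega\kappa u^2,\qquad|\nabla^j\kappa|\leq C_j(1-s)d^{-2s-j}.
\end{equation}

\begin{defi}
Let $M\geq1$ and $|e|=1$. An \emph{$M$-epigraph in the direction $e$} is a set $\{x'+te:\ x'\perp e,\ t>h(x')\}$, where $h$ is $M$-Lipschitz. For a domain $\Omega$, put $\ell=\operatorname{diam}\Omega\in(0,\infty]$. We write $\Omega\in\cD_M$ if $\Omega\neq\R^N$ and, for every $z\in\partial\Omega$, the set $\Omega$ coincides in $B_{\ell/M}(z)$ with an $M$-epigraph.
\end{defi}

The class $\cD_M$ is invariant under similarities, and its unbounded members are the $M$-epigraphs. Every bounded Lipschitz domain lies in some $\cD_M$. In Sections \ref{sec-prelim} and \ref{sec-non}, constants are independent of $s$ and depend on the domain only through $M$. We shall use two standard properties of uniformly Lipschitz domains.
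\begin{itemize}
\item[(D1)] Any $x,y\in\Omega$ are joined by a chain $x=x_0,\dots,x_l=y$ with $|x_{i+1}-x_i|\leq d(x_i)/16$ and $l\leq C\log\big(2+\frac{|x-y|}{\min(d(x),d(y))}\big)$.
\item[(D2)] If $\Omega_n\in\cD_M$ and $\dist(0,\R^N\setminus\Omega_n)=1$, then a subsequence converges to some $D\in\cD_M$, in the sense that the signed distance functions converge locally uniformly. If $\operatorname{diam}\Omega_n\to\infty$, then $D$ is an epigraph.
\end{itemize}

\begin{prop}\label{hardy}
If $\Omega\in\cD_M$ and $u\in X(\Omega)$, then
\[
\int_\Omega u^2d^{-2s}\leq CQ(u)\qquad\text{and}\qquad Q(u)\leq\cE(u)\leq CQ(u).
\]
\end{prop}

\begin{proof}
Let $d_w(x)=\inf\{|t|:x+tw\notin\Omega\}$. The Hardy inequality of Loss and Sloane \cite[Theorem 1.1]{LS} gives
\[
Q(u)\geq\frac{c_{N,s}}{4s}\Big(\frac{2^{1-2s}}{\sqrt\pi}\Gamma(1-s)\Gamma(s+\tfrac12)-1\Big)\int_\Omega u(x)^2\int_{\Sph^{N-1}}\frac{dw}{d_w(x)^{2s}}\,dx .
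\]
The constant is bounded away from zero for $s\in[4/5,1)$. By the exterior cone condition, $d_w(x)\leq2d(x)$ for a set of directions of measure at least $c$. This proves the first inequality. The others follow from \eqref{kappa}.
\end{proof}

Since $\Omega$ is Lipschitz, it follows that $X(\Omega)=\{u\in\dot H^s(\R^N):u=0\text{ a.e. outside }\Omega\}$. If $d^sf\in L^2(\Omega)$ or $f\in L^{\frac{2N}{N+2s}}(\Omega)$, we denote by $Gf\in X(\Omega)$ the weak solution of $\Ds_\Omega u=f$. The operator $G$ is symmetric and preserves nonnegativity.

Next we introduce a parametrix. For $s\in[4/5,1]$, let $\Gamma_s$ be the radial fundamental solution of $A$, shifted by a constant so that it vanishes on the unit sphere. Then $|\nabla^j\Gamma_s|\leq C_j|x|^{2s-N-j}$ for $j\geq1$, and $\Gamma_s\to\Gamma_1$ as $s\to1$. Fix $\zeta\in C_c^\infty(B_{1/2})$ with $\zeta=1$ in $B_{1/4}$, and put $\Phi_s=\zeta\Gamma_s$. Because $N\leq3$ and $s\geq4/5$,
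\begin{equation}\label{Phi}
\|\Phi_s\|_{L^2}+\|\nabla\Phi_s\|_{L^1}\leq C,\qquad\Phi_s\to\Phi_1\ \text{ in }L^2\text{ as }s\to1 .
\end{equation}
This is where the restriction on the dimension enters. Moreover $A\Phi_s=\delta_0-\psi_s$, where $\psi_s=A((1-\zeta)\Gamma_s)$ is smooth and equals $K*\Phi_s$ outside $B_{1/2}$. Hence
\begin{equation}\label{psi}
|\nabla^j\psi_s|\leq C_j\ \text{ in }B_1,\qquad|\nabla^j\psi_s(x)|\leq C_j(1-s)|x|^{-N-2s}\ \text{ for }|x|\geq1 .
\end{equation}

Local estimates will be expressed through the quantity
\[
\cM_\rho u(x)=\rho^{-N}\int_{B_\rho(x)}|u|+(1-s)\rho^{2s}\int_{\R^N\setminus B_\rho(x)}\frac{|u(y)|}{|x-y|^{N+2s}}\,dy .
\]

\begin{lemma}\label{interior}
Let $j\geq1$ and let $u\in\dot H^s(\R^N)$ satisfy $Au=bu$ in $B_\rho(x)$, where $\rho^{2s+i}|\nabla^ib|\leq b_0$ for $0\leq i<j$. Then
\[
\sum_{i=0}^j\rho^i\|\nabla^iu\|_{L^\infty(B_{\rho/2}(x))}\leq C(j,b_0)\,\cM_\rho u(x).
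\]
\end{lemma}

\begin{proof}
We may take $x=0$ and $\rho=1$. Let $r=1/(2j+4)$, $\Phi=r^{2s-N}\Phi_s(\cdot/r)$ and $\psi=r^{-N}\psi_s(\cdot/r)$. Then
\[
u=\psi*u+\Phi*(bu)\qquad\text{in }B_{1-r}.
\]
By \eqref{psi}, each derivative of $\psi*u$ is bounded there by $C\cM_1u(0)$. Using \eqref{Phi} and Young's inequality, we pass from the $L^1$ bound on $u$ to bounds in $L^2,L^\infty,W^{1,\infty},\dots,W^{j,\infty}$. The radius decreases by $r$ at each of these $j+2$ steps.
\end{proof}

The same iteration shows that $Gf\in C^\infty(\Omega)$ whenever $f\in C_c^\infty(\Omega)$.

\begin{lemma}\label{harnack}
Let $\Omega\in\cD_M$ and let $0\leq u\in X(\Omega)$ be continuous in $\Omega$, with $Au\geq0$ in $\Omega$. Then, for $x,y\in\Omega$ and $0<\rho\leq d(x)/2$,
\[
\cM_\rho u(x)\leq Cu(x),\qquad\cM_{d(x)/4}u(x)\leq C\Big(2+\frac{|x-y|}{\min(d(x),d(y))}\Big)^{\Lambda}u(y),
\]
where $\Lambda=\Lambda(M)$. In particular, $u>0$ in $\Omega$ unless $u\equiv0$.
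\end{lemma}

\begin{proof}
For $r<d(x)$, Riesz's mean value inequality \cite[Chapter I, \S6]{La} reads
\[
u(x)\geq\frac{\Gamma(N/2)\sin\pi s}{\pi^{1+N/2}}\int_{|z|>r}\frac{r^{2s}\,u(x+z)}{(|z|^2-r^2)^s|z|^N}\,dz .
\]
We average over $r\in(0,\rho)$. For $|z|>\rho$, the resulting kernel is at least $c(1-s)\rho^{2s}|z|^{-N-2s}$. For $|z|\leq\rho$, it is at least $c\rho^{-1}|z|^{1-N}\geq c\rho^{-N}$, because integrating $(|z|-r)^{-s}$ produces a factor $1/(1-s)$. This gives the first inequality.

Put $\bar u(x)=\cM_{d(x)/4}u(x)$. If $|z-x|\leq d(x)/8$, then $\bar u(x)\leq C\cM_{d(z)/2}u(z)\leq Cu(z)$. Averaging in $z$, we get $\bar u(x)\leq C\bar u(x')$ whenever $|x'-x|\leq d(x)/16$. The second inequality now follows from (D1).
\end{proof}

Finally, solutions of \eqref{problem} are bounded, by \cite[Proposition 2.3]{FT}. The Moser iteration given there uses only the inequality $\|u\|^2_{L^{2^*_s}}\leq CQ(u)$, so it applies to every $\Omega\in\cD_M$.

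\section{Nonexistence of solutions for $s$ close to $1$}\label{sec-non}

A polynomial vector field $V$ is called \emph{conformal} if $DV+DV^T=2\sigma\,\mathrm{Id}$, where $\sigma=\frac1N\operatorname{div}V$. For $N=2$ these fields are the complex polynomials. For $N=3$ they are the infinitesimal M\"obius transformations, and $\sigma$ is affine. In both cases $\sigma$ is harmonic.

\begin{defi}\label{def-adm}
A pair $(\Omega,V)$ is \emph{$M$-admissible} if
\begin{itemize}
\item[(i)] $\Omega\in\cD_M$, and $V$ is a conformal field of degree at most $M$ with $|V|\leq1$ in $\Omega$;
\item[(ii)] for every $z\in\partial\Omega$ we have $|V(z)|\geq1/M$, and $\Omega$ coincides in $B_{\ell/M}(z)$ with an $M$-epigraph in the direction $-V(z)/|V(z)|$.
\end{itemize}
\end{defi}

Condition (i) implies $|\nabla V|\leq C/d$ in $\Omega$, and it forces $V$ to be constant when $\Omega$ is an epigraph. Admissibility is preserved when $(\Omega,V)$ is replaced by $((\Omega-y)/\rho,V(y+\rho\,\cdot))$. It also passes to the limit in (D2), where we may assume that the polynomials converge.

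The main result of this section is the following.

\begin{thm}\label{thm-non}
For every $M\geq1$ there is $s_M\in[4/5,1)$ with the following property. Let $s\in(s_M,1)$, let $(\Omega,V)$ be $M$-admissible, and let $p\geq2^*_s-1$. If $u\in X(\Omega)\cap L^\infty(\Omega)$ is a nontrivial nonnegative solution of $\Ds_\Omega u=u^p$, then
\begin{equation}\label{pohozaev}
\Big(\frac{N-2s}2-\frac N{p+1}\Big)\int_\Omega\sigma u^{p+1}<0 .
\end{equation}
In particular, \eqref{problem} has no solution.
\end{thm}

To state the inequality behind it, we define
\[
\cV u=V\cdot\nabla u+\frac{N-2s}2\sigma u,\qquad\cP(f,g)=\int_\Omega\big(g\,\cV Gf+f\,\cV Gg\big).
\]
The formal adjoint of $\cV$ is $\cV^*=-V\cdot\nabla-\frac{N+2s}2\sigma$.

\begin{prop}\label{key}
For every $M\geq1$ there is $s_M\in[4/5,1)$ such that, if $s\in(s_M,1)$ and $(\Omega,V)$ is $M$-admissible, then
\[
\cP(f,g)<0\qquad\text{for all nonnegative }f,g\in C_c^\infty(\Omega)\setminus\{0\}.
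\]
\end{prop}

The proof relies on three lemmas. The first is the case $s=1$, and is an infinitesimal form of the domain monotonicity of Green functions. We denote by $G_D(x,y)$ the Dirichlet Green function of $-\Delta$ in $D$.

\begin{lemma}\label{local}
Let $(D,V)$ be $M$-admissible and take $s=1$ in the definition of $\cV$. Then $h=(\cV_x+\cV_y)G_D$ extends smoothly to $D\times D$, and $h<0$ on all of $D\times D$.
\end{lemma}

\begin{proof}
Conformality gives
\begin{equation}\label{chord}
\frac{(V(x)-V(y))\cdot(x-y)}{|x-y|^2}=\int_0^1\sigma(x+t(y-x))\,dt .
\end{equation}
Hence $(\cV_x+\cV_y)$ applied to the Newtonian kernel is zero if $N=3$, and is a polynomial if $N=2$. So $h$ is smooth. Since $\cV$ maps harmonic functions to harmonic functions, $h$ is harmonic in $D\times D$.

Let $\phi_t$ be the flow of $-V$, and $j_t$ its conformal factor. Near $\partial D$, the height above the local graph in Definition \ref{def-adm}(ii) increases strictly along the flow. Thus $\phi_t(\overline D)\subset D$ for $t>0$. By domain monotonicity and conformal covariance,
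\[
F_t(x,y):=\big(j_t(x)j_t(y)\big)^{\frac{N-2}2}G_D(\phi_tx,\phi_ty)\geq\big(j_t(x)j_t(y)\big)^{\frac{N-2}2}G_{\phi_t(D)}(\phi_tx,\phi_ty)=G_D(x,y).
\]
Also $\partial_tF_t=-(j_t(x)j_t(y))^{\frac{N-2}2}h(\phi_tx,\phi_ty)$. Taking $t=0$ gives $h\leq0$.

If $h$ vanishes at some point, then $h\equiv0$ by the strong maximum principle, and $F_t=G_D$ for all $t>0$. This is impossible: as $x$ tends to a point of $\partial D$, $G_D(x,y)$ tends to zero and $F_t(x,y)$ does not.
\end{proof}

The second lemma measures the failure of $A$ to be covariant under $V$. Kernels of this kind appear in the generalized Pohozaev identity of \cite{DFW}.

\begin{lemma}\label{commutator}
For $u,v\in C_c^\infty(\R^N)$, put $\cC(u,v)=\int(Au\,\cV v+Av\,\cV u)$. Let $s_n\to1$, and let $V_n$ be a convergent sequence of conformal fields of bounded degree. If $u_n,v_n\in C_c^\infty(B_R)$ converge in $L^2$, then $\cC_n(u_n,v_n)\to0$. In particular, $\cC=0$ for $s=1$.
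\end{lemma}

\begin{proof}
Define
\[
\omega(x,y)=\frac{\sigma(x)+\sigma(y)}2-\int_0^1\sigma(x+t(y-x))\,dt=\frac1{12}D^2\sigma(x)[y-x,y-x]+O(|x-y|^3).
\]
By \eqref{chord}, $-(\cV_x^*+\cV_y^*)K(x-y)=(N+2s)K(x-y)\omega(x,y)$. We claim that
\[
\cC(u,v)=(N+2s)\iint u(x)v(y)K(x-y)\omega(x,y)\,dxdy .
\]
For $-N/2<s<0$, the operator $A$ is convolution with the locally integrable function $-K$, and the claim follows by integration by parts. Both sides are analytic in the strip $-N/2<\operatorname{Re}s<1$, so the claim holds for our $s$.

By Schur's test, the operators $T_n$ on $L^2(B_R)$ with kernels $K_n\omega_n$ are uniformly bounded. Let $w\in C_c^\infty(B_R)$. Since $\sigma_n$ is harmonic, the quadratic term in the expansion of $w(y)\omega_n(x,y)$ at $y=x$ has zero mean on spheres centered at $x$. Hence $T_nw=O(1-s_n)$ uniformly. It follows that $T_n\to0$ strongly, which proves the lemma.
\end{proof}

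The third lemma shows that, close to the boundary and far from its source, a potential increases towards the interior. Here and below, a subscript $n$ refers to the data $s_n$, $\Omega_n$ and $V_n$.

\begin{lemma}\label{boundary}
Let $s_n\to1$, and let $\Omega_n\in\cD_M$, with $d_n(0)=1$, converge to an $M$-epigraph $D$ in the direction $e$. Let $f_n\in C_c^\infty(\Omega_n)\setminus\{0\}$ be nonnegative, with $\dist(0,\supp f_n)\to\infty$. Then a subsequence of $u_n=G_nf_n/G_nf_n(0)$ converges in $C^1_{loc}(D)$ to a function $u$ with $\partial_eu>0$ in $D$.
\end{lemma}

\begin{proof}
By Lemmas \ref{interior} and \ref{harnack}, for every $R\geq1$ and all large $n$,
\begin{equation}\label{rough}
(1-s_n)\int_{\R^N}\frac{u_n(y)\,dy}{(1+|y|)^{N+2s_n}}\leq C,\qquad u_n\leq C_Rd_n^{-\Lambda}\quad\text{in }\Omega_n\cap B_{2R}.
\end{equation}
By the same lemmas, a subsequence converges in $C^\infty_{loc}(D)$ to some $u\geq0$ with $u(0)=1$. We extend $u$ by zero, so that $u_n\to u$ a.e. in $\R^N$.

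\smallskip
\noindent\textbf{Step 1. Bounds up to the boundary.}
Let $I(r)=\int_{B_r}u_n^2$, let $R\leq r<r'\leq2R$, and put $\tau=r'-r$. Take a cutoff $\eta\in C_c^\infty(B_{r+\tau/2})$ with $\eta=1$ in $B_r$ and $|\nabla\eta|\leq C/\tau$. Testing the equation with $\eta^2u_n$, we obtain
\[
Q_n(\eta u_n)=\frac12\iint(\eta(x)-\eta(y))^2u_n(x)u_n(y)K_n(x-y)\,dxdy .
\]
The set $B_{r'}\times B_{r'}$ contributes at most $C_R\tau^{-2}I(r')$. By the first bound in \eqref{rough}, its complement contributes at most $C_R\tau^{-N-2}\int_{B_{r'}}u_n$. Therefore
\begin{equation}\label{cacc}
Q_n(\eta u_n)\leq C_R\big(\tau^{-2}I(r')+\tau^{-2N-4}\big).
\end{equation}
Let $0<t<1$. Using Proposition \ref{hardy} where $d_n<t$, and \eqref{rough} where $d_n\geq t$, we get
\[
I(r)\leq Ct\,Q_n(\eta u_n)+C_Rt^{-2\Lambda}.
\]
The choice $t=c_R\tau^2$ yields $I(r)\leq\frac12I(r')+C_R\tau^{-\Lambda'}$ for some $\Lambda'=\Lambda'(M)$. Since $I(2R)$ is finite, the usual iteration over radii gives $I(R)\leq C_R$.

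Thus $u_n$ is bounded in $L^2_{loc}(\R^N)$, and $u_n\to u$ in $L^1_{loc}(\R^N)$. By \eqref{cacc}, Proposition \ref{hardy}, \eqref{transl} and Fatou's lemma, $u\in H^1_{loc}(\R^N)$.

\smallskip
\noindent\textbf{Step 2. The limit equation.}
By \eqref{rough}, we may assume that $\int_{|y|>R}u_nK_n\to b\in[0,\infty)$. By Step 1, $b$ does not depend on $R\geq1$. Let $\phi\in C_c^\infty(D)$. For $|y|>R$ and $R$ large, we have $A_n\phi(y)=-K_n(y)\big(\int\phi+O(1/R)\big)$. In the identity $\int u_nA_n\phi=\int\kappa_nu_n\phi$, we let $n\to\infty$ and then $R\to\infty$. This gives
\[
-\Delta u=b\quad\text{in }D .
\]
Since $u\in H^1_{loc}(\R^N)$ vanishes outside the Lipschitz domain $D$, it vanishes continuously on $\partial D$.

\smallskip
\noindent\textbf{Step 3. Monotonicity.}
Let $T_j\in H^1_0(D\cap B_j)$ solve $-\Delta T_j=b$. Then $0\leq T_j\leq u$, and $T_j$ increases to the smallest nonnegative solution $T$ of $-\Delta T=b$ in $D$. For $t>0$, the function $T(\cdot+te)$ is another such solution. Hence $\partial_eT\geq0$.

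The function $H=u-T\geq0$ is harmonic and vanishes continuously on $\partial D$. By the scale invariant boundary Harnack principle (see \cite[Chapter 11]{CS}), all such functions are proportional, and
\[
H(x)=H(0)\lim_{j\to\infty}\frac{G_D(x,je)}{G_D(0,je)} .
\]
We have $G_D(x+te,je+te)=G_{D-te}(x,je)\geq G_D(x,je)$. Moreover, Harnack's inequality in $B_{cj}(je)$ shows that $G_D(x+te,je+te)/G_D(x+te,je)\to1$. So $H(x+te)\geq H(x)$.

We conclude that the harmonic function $\partial_eu$ is nonnegative. It is not identically zero, because $u(0)=1$ and $u=0$ on $\partial D$. Hence it is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose not. Then there are $s_n\to1$, $M$-admissible pairs $(\Omega_n,V_n)$ and nonnegative $f_n,g_n\in C_c^\infty(\Omega_n)\setminus\{0\}$ with $\cP_n(f_n,g_n)\geq0$. By bilinearity and a partition of unity, we may assume that
\[
\supp f_n\subset B_{d_n(x_n)/n}(x_n),\qquad\supp g_n\subset B_{d_n(y_n)/n}(y_n)
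\]
for some $x_n,y_n\in\Omega_n$. By symmetry, we may assume $d_n(y_n)\leq d_n(x_n)$. After a translation, a dilation and a normalization,
\[
y_n=0,\qquad d_n(0)=1\leq d_n(x_n),\qquad\int f_n=\int g_n=1 .
\]
Passing to a subsequence, $(\Omega_n,V_n)$ converges to an $M$-admissible pair $(D,V)$. We put $u_n=G_nf_n$ and $v_n=G_ng_n$, and distinguish two cases.

\smallskip
\noindent\textbf{Case 1: $|x_n|\to\infty$.}
Then $V$ is a nonzero constant and $D$ is an epigraph in the direction $-V/|V|$. Since $d_n(x_n)\leq1+|x_n|$, the support of $f_n$ tends to infinity. By Lemma \ref{boundary}, there is $c>0$ such that, along a subsequence,
\[
\cV_nu_n\leq-cu_n\quad\text{on }\supp g_n .
\]
We claim that $\cV_nv_n\leq o(1)v_n$ on $\supp f_n$, along a further subsequence. If $d_n(x_n)$ is bounded, this follows from Lemma \ref{boundary}, after centering at $x_n$ and rescaling. If $d_n(x_n)\to\infty$, then for $x\in\supp f_n$ the ball $B_{d_n(x)/4}(x)$ does not meet $\supp g_n$. Lemmas \ref{interior} and \ref{harnack} then give $|\cV_nv_n(x)|\leq Cv_n(x)/d_n(x)$, and the claim follows.

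Since $\int f_nv_n=\int g_nu_n>0$, we arrive at the contradiction
\[
\cP_n(f_n,g_n)\leq(-c+o(1))\int g_nu_n<0 .
\]

\smallskip
\noindent\textbf{Case 2: $x_n\to x_0\in D$.}
The case $x_0=0$ is allowed. Put $u=G_D(\cdot,x_0)$ and $v=G_D(\cdot,0)$. We first show that
\begin{equation}\label{conv}
\int_{\R^N}\frac{u_n(y)\,dy}{(1+|y|)^{N+2s_n}}\leq C,\qquad u_n\to u\ \text{ in }L^2_{loc}(\R^N)\text{ and in }C^\infty_{loc}(D\setminus\{x_0\}),
\end{equation}
where $C$ may now depend on $x_0$.

For large $n$, we have $\Phi_{s_n}*f_n\in C_c^\infty(\Omega_n)$. The difference $w_n=u_n-\Phi_{s_n}*f_n$ equals $G_nF_n$, where
\[
F_n=\psi_{s_n}*f_n+\kappa_n(\Phi_{s_n}*f_n).
\]
Since $d_n(y)\leq1+|y|$, the estimates \eqref{kappa}--\eqref{psi} show that $d_n^{s_n}F_n$ is bounded in $L^2(\Omega_n)$. By Proposition \ref{hardy},
\[
\cE_n(w_n)+\int_{\Omega_n}w_n^2d_n^{-2s_n}\leq C .
\]
The first part of \eqref{conv} follows by the Cauchy--Schwarz inequality. By \eqref{transl} and the Kolmogorov--Riesz theorem, a subsequence of $w_n$ converges in $L^2_{loc}(\R^N)$. Its limit $w$ vanishes outside $D$ and satisfies $\nabla w\in L^2(\R^N)$ and $w/d\in L^2(D)$. So $w$ lies in the closure of $C_c^\infty(D)$ for the Dirichlet norm.

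By \eqref{Phi}, $u_n\to\Phi_1(\cdot-x_0)+w$ in $L^2_{loc}$. The weighted bound in \eqref{conv} lets us pass to the limit in the equation, and the limit solves $-\Delta(\Phi_1(\cdot-x_0)+w)=\delta_{x_0}$ in $D$. It is therefore equal to $u$. Lemma \ref{interior} gives the smooth convergence away from $x_0$. This proves \eqref{conv}, and the same statement holds for $v_n$ and $v$.

Now fix $\eta\in C_c^\infty(D)$ with $\eta=1$ near $0$ and near $x_0$, and put
\[
\cR_nw(x)=A_n(\eta w)(x)-\eta(x)A_nw(x)=P.V.\int(\eta(x)-\eta(y))w(y)K_n(x-y)\,dy .
\]
For large $n$, we have $f_n=A_n(\eta u_n)-\kappa_n\eta u_n-\cR_nu_n$, and likewise for $g_n$. We insert these formulas into $\cP_n(f_n,g_n)=\int\big(f_n\cV_n(\eta v_n)+g_n\cV_n(\eta u_n)\big)$ and integrate by parts:
\begin{equation}\label{split}
\begin{aligned}
\cP_n(f_n,g_n)={}&\cC_n(\eta u_n,\eta v_n)+\int(V_n\cdot\nabla\kappa_n+2s_n\sigma_n\kappa_n)\eta^2u_nv_n\\
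&-\int\eta\big(v_n\,\cV_n^*\cR_nu_n+u_n\,\cV_n^*\cR_nv_n\big).
\end{aligned}
\end{equation}
The first term tends to zero by Lemma \ref{commutator} and \eqref{conv}. The second tends to zero by \eqref{kappa} and \eqref{conv}.

For the third term, let $\cR w=-2\nabla\eta\cdot\nabla w-w\Delta\eta$. Take $\chi\in C_c^\infty(D\setminus\{0,x_0\})$ with $\chi=1$ near $\supp\nabla\eta$. As $\chi u_n\to\chi u$ in $C_c^\infty$, we have $\cR_n(\chi u_n)\to\cR(\chi u)=\cR u$ in $C^1_{loc}$. On the other hand, there is $r_0>0$ such that $\eta$ is constant on $B_{r_0}(y)$ for every $y\in\supp(1-\chi)$. For such $y$, the kernel of $\cR_n$ and its $x$-gradient are $O\big((1-s_n)(1+|y|)^{-N-2s_n}\big)$, locally uniformly in $x$. So $\cR_n((1-\chi)u_n)\to0$ in $C^1_{loc}$, by \eqref{conv}. The same holds for $v_n$. Therefore
\[
\cP_n(f_n,g_n)\to P_0:=-\int\eta\big(v\,\cV^*\cR u+u\,\cV^*\cR v\big),
\]
where $\cV$ corresponds to $V$ and $s=1$.

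Identity \eqref{split} also holds for the Laplacian in $D$, with the field $V$ and the same data $f_n,g_n$. In that case its first two terms vanish and its third term again tends to $P_0$. Its left-hand side is $\iint f_n(x)g_n(y)h(x,y)\,dxdy$, with $h$ as in Lemma \ref{local}. Hence $P_0=h(x_0,0)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non}]
Let $s_M$ be given by Proposition \ref{key}. We have $Au=(\kappa+u^{p-1})u$ in $\Omega$. We apply Lemmas \ref{interior} and \ref{harnack} with $\rho=\min(1,d(x)/2)$. They show that $u$ is positive and smooth in $\Omega$, and that $|\nabla u|\leq C_u(1+1/d)u$. Since $u\in L^{2^*_s}\cap L^\infty$, Proposition \ref{hardy} gives
\begin{equation}\label{integrable}
\int_\Omega(1+1/d)\,u^{p+1}<\infty .
\end{equation}

Choose nonzero cutoffs $\chi_j\in C_c^\infty(\Omega)$ with $0\leq\chi_j\leq\chi_{j+1}\leq1$ and $|\nabla\chi_j|\leq C(1+1/d)$, which are eventually equal to $1$ on each compact subset of $\Omega$. Put $f_j=\chi_ju^p$. Then $Gf_j$ increases to $u$ almost everywhere. Since $f_j-f_1\geq0$, Proposition \ref{key} and bilinearity give
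\[
\int_\Omega Gf_j\,\cV^*f_j=\frac12\cP(f_j,f_j)\leq\frac12\cP(f_1,f_1)<0 .
\]
By \eqref{integrable} and dominated convergence, the left-hand side tends to
\[
-\frac p{p+1}\int_\Omega V\cdot\nabla u^{p+1}-\frac{N+2s}2\int_\Omega\sigma u^{p+1}=\Big(\frac{N-2s}2-\frac N{p+1}\Big)\int_\Omega\sigma u^{p+1}.
\]
The last integration by parts is justified by the same cutoffs. This proves \eqref{pohozaev}. For $p=2^*_s-1$ the left-hand side of \eqref{pohozaev} is zero, and solutions of \eqref{problem} are bounded. So there are none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-star}]
In case (i), we may assume $x_0=0$ and $Lr=1$. By Lemma \ref{fields}(a), the field $V(x)=x$ makes $(\Omega,V)$ an $M$-admissible pair, with $M$ depending only on $L$. In case (ii), we take $V=-e$ and $M=L$, where $e$ is the direction of the epigraph. In both cases $\sigma\geq0$, so \eqref{pohozaev} fails for every $p\geq2^*_s-1$.
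\end{proof}

\section{Existence of solutions in noncontractible domains}\label{sec-ex}

In this section we prove Theorem \ref{thm-exist} in the following form.

\begin{thm}\label{thm-ex}
Let $\Omega\in\cD_M$ be bounded and not contractible, and let $s\in(s_M,1)$. Then \eqref{problem} has a solution.
\end{thm}

We argue by contradiction, and assume until the end of the proof that \eqref{problem} has no solution. Constants may now depend on $s$ and $\Omega$. Put $q=2^*_s$ and $\beta=\frac{N-2s}2$, and let
\[
U_a(x)=c_0\Big(\frac\lambda{\lambda^2+|x-a|^2}\Big)^\beta,\qquad a\in\R^N,\ \lambda>0,
\]
with $c_0$ chosen so that $AU_a=U_a^{q-1}$. By \cite{CLO}, these are the only nontrivial nonnegative solutions of this equation in $\dot H^s(\R^N)$. The number $\cS=\int U_a^q=\cE(U_a)$ does not depend on $a$ or $\lambda$. We define
\[
\Sigma=\{u\in X(\Omega):\|u_+\|_{L^q}=1\},\qquad J(u)=\cS^{-1}Q(u)^{\frac N{2s}},\qquad W^c=\{u\in\Sigma:J(u)<c\}.
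\]
The set $\Sigma$ is a complete $C^2$ Hilbert manifold. A critical point of $J$ on $\Sigma$ would be a multiple of a solution of \eqref{problem}, so there is none.

\subsection{Loss of compactness}
The next lemma is the counterpart of Struwe's global compactness theorem \cite{St}. It is the only place in this section where we need $s$ close to $1$.

\begin{lemma}\label{PS}
Let $u_n$ be a Palais--Smale sequence for $J$ on $\Sigma$ at level $c$. Then $c$ is an integer $k\geq1$. Along a subsequence, $(u_n)_+^q\,dx\rightharpoonup\frac1k\sum_{i=1}^k\delta_{a_i}$ for some points $a_i\in\overline\Omega$, not necessarily distinct.
\end{lemma}

\begin{proof}
Sobolev's inequality gives $c>0$. The functions $v_n=Q(u_n)^{1/(q-2)}u_n$ are bounded in $X(\Omega)$ and satisfy
\[
\Ds_\Omega v_n-(v_n)_+^{q-1}\to0\ \text{ in }X(\Omega)^*,\qquad\int(v_n)_+^q\to c\,\cS .
\]
Testing with $(v_n)_-$ shows that $(v_n)_-\to0$ in $X(\Omega)$.

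We apply G\'erard's profile decomposition \cite{Ge}. Along a subsequence, it provides points $a_n^i$ and scales $r_n^i$ with
\[
|\log(r_n^i/r_n^j)|+|a_n^i-a_n^j|/r_n^i\to\infty\qquad\text{for }i\neq j,
\]
such that $(r_n^i)^\beta v_n(a_n^i+r_n^i\,\cdot)\rightharpoonup U^i$ in $\dot H^s(\R^N)$, $\sum_i\cE(U^i)<\infty$, and
\[
\lim_{l\to\infty}\limsup_{n\to\infty}\Big\|v_n-\sum_{i\leq l}(r_n^i)^{-\beta}U^i\Big(\frac{\cdot-a_n^i}{r_n^i}\Big)\Big\|_{L^q}=0 .
\]

Suppose that $U^i\neq0$. Along a subsequence, the domains $(\Omega-a_n^i)/r_n^i$ converge to a nonempty set $D$. This set is a similar copy of $\Omega$, an $M$-epigraph, or $\R^N$. The corresponding potentials $\kappa$ converge locally uniformly in $D$. The function $U^i$ is nonnegative and vanishes outside $D$, so it is a solution of \eqref{problem} in $D$. Our assumption excludes the first possibility for $D$, and Theorem \ref{thm-non} excludes the second.

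Hence $D=\R^N$, $r_n^i\to0$, and $U^i$ is one of the functions $U_a$. So there are finitely many nonzero profiles. By the orthogonality of the parameters, each of them contributes a Dirac mass of weight $\cS$ to the limit of $(v_n)_+^q\,dx$, and there is no other contribution.
\end{proof}

Together with Ekeland's principle and the deformation lemma \cite[Chapter 5]{Wi}, Lemma \ref{PS} gives, for every integer $k\geq1$,
\begin{equation}\label{levels}
W^1=\emptyset,\qquad W^c\hookrightarrow W^{k+1}\ \text{ is a homotopy equivalence for }k<c\leq k+1 .
\end{equation}

\subsection{Test functions}
By Lemma \ref{cycle}, there are a closed connected oriented manifold $Y$ of dimension $m\in\{1,2\}$ and continuous maps
\[
\gamma:Y\to\Omega,\qquad\Pi:\overline\Omega\to\Sph^m,\qquad\deg(\Pi\circ\gamma)=\pm1 .
\]
Spaces of probability measures carry the Kantorovich distance. Let $\cB_k$ be the space of probability measures on $Y$ supported on at most $k$ points. The set $\cB_k^\circ=\cB_k\setminus\cB_{k-1}$ is a manifold of dimension $n_k=k(m+1)-1$.

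Let $SP_k=\{\frac1k\sum_{i=1}^k\delta_{z_i}:z_i\in\Sph^m\}$ be the symmetric product of the sphere. For $u\in\Sigma$ and $\mu=\sum_{i=1}^kt_i\delta_{y_i}\in\cB_k^\circ$, we define probability measures on $\Sph^m$ by
\[
\nu(u)=\Pi_*(u_+^q\,dx),\qquad\pi(\mu)=\frac1k\sum_{i=1}^k\delta_{\Pi(\gamma(y_i))}\in SP_k .
\]

Fix $r>0$ with $2r<\dist(\gamma(Y),\partial\Omega)$. For $a\in\gamma(Y)$ and $0<\lambda<\min(1,r)$, let $\varphi_a\in X(\Omega)$ solve
\[
A\varphi_a=f_a:=U_a^{q-1}\mathbf 1_{B_r(a)}\quad\text{in }\Omega .
\]
We obtain a continuous map $F_\lambda:\cB_k\to\Sigma$ by setting $F_\lambda(\mu)=u_\mu/\|u_\mu\|_{L^q}$, where $u_\mu=\int\varphi_{\gamma(y)}\,d\mu(y)$.

\begin{lemma}\label{test}
The following properties hold.
\begin{itemize}
\item[(i)] $J\circ F_\lambda\leq k(1+C\lambda^{2\beta})$ on $\cB_k$.
\item[(ii)] If $k$ is large, then $J\circ F_\lambda<k$ on $\cB_k$ for all small $\lambda$.
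\item[(iii)] Given $k$ and $\tau>0$, there is $\delta>0$ such that, for all small $\lambda$, every $\mu\in\cB_k$ with $J(F_\lambda(\mu))>k-2\delta$ lies in $\cB_k^\circ$ and satisfies $\dist\big(\nu(F_\lambda(\mu)),\pi(\mu)\big)<\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
The constants below do not depend on $k$, $\mu$ or $\lambda$. We have $0\leq A(U_a-\varphi_a)\leq C\lambda^\beta$ in $\Omega$, and $0\leq U_a-\varphi_a\leq C\lambda^\beta$ outside $\Omega$. By the maximum principle,
\[
U_a-C\lambda^\beta\leq\varphi_a\leq U_a .
\]
Let $E=\{x:\dist(x,\gamma(Y))\leq r\}$. The Green function of $A$ in $\Omega$ has a positive lower bound on $E\times E$, and $\int f_a\geq c\lambda^\beta$. So $\varphi_a\geq c\lambda^\beta$ on $E$. The two lower bounds together give $\varphi_a\geq cU_a$ on $E$, and then $(U_a/\varphi_a)^{N/2s}\leq1+C\lambda^\beta/U_a$ on $E$. Since $\int U_a^{q-1}=C\lambda^\beta$, the function $\rho_a=\cS^{-1}(f_a/\varphi_a)^{N/2s}$ satisfies
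\begin{equation}\label{rho}
\rho_a\geq\cS^{-1}U_a^q\mathbf 1_{B_r(a)},\qquad\int\rho_a\leq1+C\lambda^{2\beta}.
\end{equation}

Write $\mu=\sum_{i=1}^kt_i\delta_{y_i}$ with $t_i\geq0$. Put $a_i=\gamma(y_i)$ and $\theta_i=t_i\varphi_{a_i}/u_\mu$, so that $\sum_i\theta_i=1$ in $\Omega$. By H\"older's inequality,
\[
Q(u_\mu)\leq\cE(u_\mu)=\int u_\mu^2\sum_i\theta_i\frac{f_{a_i}}{\varphi_{a_i}}\leq\|u_\mu\|_{L^q}^2\Big\|\sum_i\theta_i\frac{f_{a_i}}{\varphi_{a_i}}\Big\|_{L^{N/2s}} .
\]
Jensen's inequality and \eqref{rho} now give
\begin{equation}\label{jensen}
J(F_\lambda(\mu))\leq\sum_i\int\theta_i\rho_{a_i}\leq k(1+C\lambda^{2\beta})-\sum_i\int(1-\theta_i)\rho_{a_i}.
\end{equation}
This proves (i).

For (ii), let $k\geq4$ and $k\lambda^{2\beta}\leq1$. At least $k/2$ indices satisfy $t_i\leq2/k$. For such an index, on $B_\lambda(a_i)$ we have $t_i\varphi_{a_i}\leq Ck^{-1}\lambda^{-\beta}$ and $\sum_{j\neq i}t_j\varphi_{a_j}\geq c\lambda^\beta$. Hence $1-\theta_i\geq ck\lambda^{2\beta}$ there. Since $\int_{B_\lambda(a_i)}\rho_{a_i}\geq c$, it follows from \eqref{jensen} that
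\[
J(F_\lambda(\mu))\leq k+(Ck-ck^2)\lambda^{2\beta},
\]
which is less than $k$ when $k$ is large.

For (iii), fix $k$ and consider any sequence of pairs $(\lambda,\mu)$ with $\lambda\to0$ and $J(F_\lambda(\mu))\geq k-o(1)$. By \eqref{jensen}, $\int(1-\theta_i)\rho_{a_i}\to0$ for each $i$. For $i\neq j$ we have $(1-\theta_i)+(1-\theta_j)\geq1$, so $\int\min(\rho_{a_i},\rho_{a_j})\to0$. By \eqref{rho}, this forces $|a_i-a_j|/\lambda\to\infty$. Moreover,
\[
\cE(U_a-\varphi_a)\leq\cS-\int f_a\varphi_a\to0 .
\]
Thus $u_\mu=\sum_it_iU_{a_i}+o(1)$ in $\dot H^s(\R^N)$, and the summands are asymptotically orthogonal. Consequently
\[
k-o(1)\leq J(F_\lambda(\mu))\leq\Big(\frac{\sum_it_i^2}{(\sum_it_i^q)^{2/q}}\Big)^{\frac N{2s}}+o(1).
\]
By H\"older's inequality, the main term on the right is at most $k$, with equality only for equal weights. So $t_i\to1/k$ for all $i$. Hence $\mu\in\cB_k^\circ$ eventually, and $F_\lambda(\mu)^q\,dx-\frac1k\sum_i\delta_{a_i}\rightharpoonup0$. This proves (iii).
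\end{proof}

\subsection{The topological argument}
We use Alexander--Spanier cohomology with $\mathbb Z_2$ coefficients, and write $\partial$ for connecting homomorphisms. Define $O_k\in H^m(SP_k)$ as follows. If $m=2$, then $SP_k=\mathbb{CP}^k$ and $O_k$ is the hyperplane class. If $m=1$, then $O_k$ is the pull-back of the generator of $H^1(\Sph^1)$ by the product $z_1\cdots z_k$. Lemma \ref{bary} shows that, for $k\geq2$,
\begin{equation}\label{cup}
0\neq\zeta\in H^{n_{k-1}}(\cB_{k-1})\ \Longrightarrow\ \partial\zeta\cup\pi^*O_k\in H_c^{n_k}(\cB_k^\circ)\text{ has nonzero image in }H^{n_k}(\cB_k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
We construct, by induction on $k\geq1$, classes $\xi_k\in H^{n_k}(W^{k+1})$ such that
\begin{equation}\label{induction}
\xi_k|_{W^k}=0,\qquad F_\lambda^*\xi_k\neq0\ \text{ in }H^{n_k}(\cB_k)\text{ for all small }\lambda .
\end{equation}
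For large $k$, Lemma \ref{test}(ii) says that $F_\lambda(\cB_k)\subset W^k$ for small $\lambda$. This is incompatible with \eqref{induction}, and gives the desired contradiction.

Fix $k$. Since $SP_k$ is a compact polyhedron, there are $\tau>0$ and a retraction $\mathbf r$ onto $SP_k$ of its $2\tau$-neighborhood in the space of probability measures on $\Sph^m$. For small $\delta>0$, we cover $W^{k+\delta}$ by the open sets
\begin{align*}
\cU&=\{u\in W^{k+\delta}:\dist(\nu(u),SP_k)<2\tau\},\\
\cA&=W^{k-\delta}\cup\{u\in W^{k+\delta}:\dist(\nu(u),SP_k)>\tau\}.
\end{align*}
Put $O=(\mathbf r\circ\nu)^*O_k\in H^m(\cU)$.

By Lemma \ref{PS}, the gradient of $J$ is bounded away from zero on the set where $J$ is close to $k$ and $\dist(\nu(u),SP_k)\geq\tau/2$. The map $\nu$ is Lipschitz on $\Sigma$. So, if $\delta$ is small, the deformation lemma gives a homotopy from the identity which does not increase $J$ and carries $\cA$ into $W^{k-\delta}$.

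We also take $\delta$ small enough for Lemma \ref{test}(iii), and then take $\lambda$ small. The space $\cB_k$ is covered by
\[
\cA'=\{J\circ F_\lambda<k-\delta\},\qquad\cU'=\{J\circ F_\lambda>k-2\delta\}.
\]
By Lemma \ref{test}, we have $\cB_{k-1}\subset\cA'$, $\cU'\subset\cB_k^\circ$, $F_\lambda(\cA')\subset\cA$ and $F_\lambda(\cU')\subset\cU$. For $\mu\in\cU'$, the segment from $\nu(F_\lambda(\mu))$ to $\pi(\mu)$ stays in the domain of $\mathbf r$. Therefore
\begin{equation}\label{pull}
F_\lambda^*O=\pi^*O_k\quad\text{on }\cU' .
\end{equation}

Let $k=1$. By \eqref{levels}, $\cA$ and $\cA'$ are empty. So $O$ is defined on $W^{1+\delta}$, and it extends to a class $\xi_1$ on $W^2$. By \eqref{pull}, $F_\lambda^*\xi_1=(\Pi\circ\gamma)^*O_1\neq0$.

Let $k\geq2$. Thanks to the homotopy above, $\xi_{k-1}|_{W^{k-\delta}}$ extends to a class $\xi'$ on $\cA$. By excision, we may form
\[
\partial\xi'\cup O\in H^{n_k}(\cU,\cU\cap\cA)\cong H^{n_k}(W^{k+\delta},\cA).
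\]
Let $\xi_k$ be its image in $H^{n_k}(W^{k+\delta})\cong H^{n_k}(W^{k+1})$. This class vanishes on $W^{k-\delta}$, hence on $W^k$ by \eqref{levels}. By naturality and \eqref{pull}, $F_\lambda^*\xi_k$ is the image in $H^{n_k}(\cB_k)$ of $\partial\zeta\cup\pi^*O_k$, where $\zeta=(F_\lambda|_{\cB_{k-1}})^*\xi_{k-1}$. The induction hypothesis gives $\zeta\neq0$. So $F_\lambda^*\xi_k\neq0$ by \eqref{cup}, and \eqref{induction} is proved.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-plane} and \ref{thm-exist}]
Theorem \ref{thm-exist} is contained in Theorem \ref{thm-ex}. It gives the existence part of Theorem \ref{thm-plane}. The nonexistence part follows from Theorem \ref{thm-non} and Lemma \ref{fields}(b).
\end{proof}

\begin{remark}\label{rem-restricted}
All the arguments above remain valid if $\kappa$ is replaced by $0$ and $Q$ by $\cE$. Hence Theorem \ref{thm-plane} also holds for problem \eqref{restricted}.
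\end{remark}

\section{Appendix}

We begin with the construction of admissible pairs.

\begin{lemma}\label{fields}
\begin{itemize}
\item[(a)] Let $\Omega\subset B_1$ be a domain which is star-shaped with respect to every point of $B_{1/L}$, and let $V(x)=x$. Then $(\Omega,V)$ is $M$-admissible for some $M=M(L)$.
\item[(b)] Let $\Omega\subset\R^2$ be a bounded simply connected Lipschitz domain. Then $(\Omega,V)$ is $M$-admissible for some $V$ and some $M$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z\in\partial\Omega$, let $\cK(z)$ be the set of vectors $v$ for which there is $\delta\in(0,1)$ with
\begin{equation}\label{cone}
x+tw\in\Omega\qquad\text{for all }x\in\overline\Omega\cap B_\delta(z),\ w\in B_\delta(v),\ 0<t<\delta .
\end{equation}
The set $\cK(z)$ is a convex cone, as one sees by applying \eqref{cone} twice. The set $\{(z,v):v\in\cK(z)\}$ is open in $\partial\Omega\times\R^N$.

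Suppose that \eqref{cone} holds with $|v|\leq1$, and put $r=\delta^2/4$. Then $|v|\geq\delta$. In $B_r(z)$, the set $\Omega$ coincides with the union of the open cones generated by $B_{\delta/2}(v)$ and having vertices in $\overline\Omega\cap B_r(z)$. This union is a $(2/\delta)$-epigraph in the direction $v/|v|$. So it is enough to verify \eqref{cone} for $v=-V(z)$, with $\delta$ independent of $z$.

In case (a), take $\delta=1/(2L)$. Then $x+w\in B_{1/L}$, so $x+tw=(1-t)x+t(x+w)\in\Omega$.

In case (b), every $\cK(z)$ is nonempty. A partition of unity gives a continuous map $\Theta:\partial\Omega\to\mathbb C\setminus\{0\}$ with $-\Theta(z)\in\cK(z)$. For small $t>0$, the map $z\mapsto z-t\Theta(z)$ sends $\partial\Omega$ into $\Omega$, where it is homotopic to a constant $a$. Hence $\Theta$ is homotopic to $z-a$ in $\mathbb C\setminus\{0\}$. So $\Theta=(z-a)e^g$ with $g$ continuous on $\partial\Omega$.

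The boundary $\partial\Omega$ is a Jordan curve. By the Walsh--Lebesgue theorem \cite[Chapter II]{Ga}, every continuous real function on it is a uniform limit of harmonic polynomials. So there is a complex polynomial $P$ with $\operatorname{Im}P$ as close to $\operatorname{Im}g$ as we wish. Then $-(z-a)e^{P(z)}\in\cK(z)$ for all $z\in\partial\Omega$. Let $V$ be a Taylor polynomial of $(z-a)e^P$ of high degree, multiplied by a positive constant so that $|V|\leq1$ in $\Omega$. Then $-V(z)\in\cK(z)$ on $\partial\Omega$, and compactness gives a uniform $\delta$.
\end{proof}

\begin{lemma}\label{cycle}
Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a bounded Lipschitz domain which is not contractible. Then there are a closed connected oriented manifold $Y$ of dimension $m\in\{1,2\}$ and continuous maps $\gamma:Y\to\Omega$ and $\Pi:\overline\Omega\to\Sph^m$ with $\deg(\Pi\circ\gamma)=\pm1$.
\end{lemma}

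\begin{proof}
The set $\overline\Omega$ is a compact manifold with bicollared boundary, and it is homotopy equivalent to $\Omega$.

Suppose first that $\R^N\setminus\overline\Omega$ has a bounded component, and pick $x_0$ in it. Take a smooth function equal to $0$ on this component and to $1$ on the other components. A regular level set in between has a component $Y\subset\Omega$ which encloses $x_0$. We let $\gamma$ be the inclusion and $\Pi(x)=(x-x_0)/|x-x_0|$.

Otherwise $\partial\Omega$ is connected. It is not homeomorphic to $\Sph^{N-1}$, since $\overline\Omega$ would then be a ball by the generalized Schoenflies theorem. So $N=3$ and $\chi(\overline\Omega)=\frac12\chi(\partial\Omega)\leq0$. The first Betti number is therefore positive, and there is a surjection $\pi_1(\overline\Omega)\to\mathbb Z$. It is induced by a map $\Pi:\overline\Omega\to\Sph^1$. We take for $\gamma$ a loop in $\Omega$ which is sent to $1$.
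\end{proof}

The last lemma is a cohomological form of the computation in \cite{BC}.

\begin{lemma}\label{bary}
Property \eqref{cup} holds for every $k\geq2$.
\end{lemma}

\begin{proof}
The class $\pi^*O_k$ depends only on the homotopy class of $\Pi\circ\gamma$. By Hopf's theorem, we may replace this map by a smooth one having a regular value $z_0$ with exactly one preimage $y_0$.

For $m=2$, the class $O_k$ is dual to the hyperplane of configurations containing $z_0$. For $m=1$, it counts modulo $2$ the passages of the points of a configuration through $z_0$. In both cases, $\pi^*O_k$ is Poincar\'e dual to the closed submanifold
\[
Z=\{\mu\in\cB_k^\circ:y_0\in\supp\mu\}
\]
of $\cB_k^\circ$. The manifold $Z$ has dimension $n_{k-1}+1$. It is connected, because the space of unordered configurations of $k-1$ points in $Y\setminus\{y_0\}$ is connected.

The compact set
\[
Z\cup\cB_{k-1}=\{t\delta_{y_0}+(1-t)\mu:\ 0\leq t\leq1,\ \mu\in\cB_{k-1}\}
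\]
is contractible. Hence $\partial:H^{n_{k-1}}(\cB_{k-1})\to H_c^{n_{k-1}+1}(Z)=\mathbb Z_2$ is injective. For $\zeta\neq0$, we obtain
\[
\langle\partial\zeta\cup\pi^*O_k,[\cB_k^\circ]\rangle=\langle\partial\zeta,[Z]\rangle=1 .
\]
Finally, $\cB_{k-1}$ has dimension $n_k-m-1<n_k-1$, so $H^{n_k-1}(\cB_{k-1})=0$. By the exact sequence of the pair $(\cB_k,\cB_{k-1})$, the map $H_c^{n_k}(\cB_k^\circ)\to H^{n_k}(\cB_k)$ is injective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain.} Comm. Pure Appl. Math. 41 (1988): 253--294.

\bibitem{CS} L. Caffarelli and S. Salsa, \emph{A geometric approach to free boundary problems.} Graduate Studies in Mathematics 68, AMS, 2005.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation.} Comm. Pure Appl. Math. 59 (2006): 330--343.

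\bibitem{Dj} S. M. Djitte, \emph{Pohozaev-like identity for the regional fractional Laplacian.} arXiv:2507.21962 (2025).

\bibitem{DFW} S. M. Djitte, M. M. Fall and T. Weth, \emph{A generalized fractional Pohozaev identity and applications.} Adv. Calc. Var. 17 (2024): 237--253.

\bibitem{DL} O. Druet and P. Laurain, \emph{Stability of the Poho\v zaev obstruction in dimension 3.} J. Eur. Math. Soc. 12 (2010): 1117--1149.

\bibitem{FT} M. M. Fall and R. Y. Temgoua, \emph{Existence results for nonlocal problems governed by the regional fractional Laplacian.} arXiv preprint (December 2021).

\bibitem{FW} M. M. Fall and T. Weth, \emph{Nonexistence results for a class of fractional elliptic boundary value problems.} J. Funct. Anal. 263 (2012): 2205--2227.

\bibitem{FJW} R. L. Frank, T. Jin and W. Wang, \emph{On the sharp constants in the regional fractional Sobolev inequalities.} arXiv:2403.00357 (2024).

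\bibitem{FJX} R. L. Frank, T. Jin and J. Xiong, \emph{Minimizers for the fractional Sobolev inequality on domains.} Calc. Var. Partial Differential Equations 57 (2018): 43.

\bibitem{Ga} T. W. Gamelin, \emph{Uniform algebras.} Prentice-Hall, 1969.

\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev.} ESAIM Control Optim. Calc. Var. 3 (1998): 213--233.

\bibitem{La} N. S. Landkof, \emph{Foundations of modern potential theory.} Springer, 1972.

\bibitem{LS} M. Loss and C. Sloane, \emph{Hardy inequalities for fractional integrals on general domains.} J. Funct. Anal. 259 (2010): 1369--1379.

\bibitem{MP} R. Molle and D. Passaseo, \emph{Nonexistence of solutions for elliptic equations with supercritical nonlinearity in nearly nontrivial domains.} arXiv:1902.02314 (2019).

\bibitem{MSS} S. Mosconi, N. Shioji and M. Squassina, \emph{Nonlocal problems at critical growth in contractible domains.} arXiv:1504.00551 (2015).

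\bibitem{Pa} D. Passaseo, \emph{Multiplicity of positive solutions of nonlinear elliptic equations with critical Sobolev exponent in some contractible domains.} Manuscripta Math. 65 (1989): 147--165.

\bibitem{Re} W. Reichel, \emph{Uniqueness theorems for variational problems by the method of transformation groups.} Lecture Notes in Mathematics 1841, Springer, 2004.

\bibitem{RS} X. Ros-Oton and J. Serra, \emph{The Pohozaev identity for the fractional Laplacian.} Arch. Ration. Mech. Anal. 213 (2014): 587--628.

\bibitem{SSS} S. Secchi, N. Shioji and M. Squassina, \emph{Coron problem for fractional equations.} arXiv:1401.5967 (2014).

\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities.} Math. Z. 187 (1984): 511--517.

\bibitem{Wi} M. Willem, \emph{Minimax theorems.} Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
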